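# Equipartition on the nodal set and the −3/2 law for diffusion in a fluctuating Gaussian environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ejection model $\partial_t\rho=\Gamma\Delta(\sigma^2\rho)$ of Krstulovic, Bitane and Bec is studied in any dimension, for a Gaussian environment $\sigma$ with finitely many Ornstein–Uhlenbeck modes. The effective diffusion constant is shown to obey a variational principle and to grow as $\Gamma^{1/2}$, with an explicit prefactor. As $\Gamma\to\infty$, the mass becomes uniformly distributed on the zero set of $\sigma$. The $-3/2$ law for the distribution of density, previously obtained by a heuristic argument in one dimension, is proved in all dimensions. Its amplitude is computed, and its range is found to be $\Gamma^{-1/2}\ll\rho\ll\Gamma^{1/2}$. Finally, the far tail is shown to be heavier than any exponential.

## 1. Introduction

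Particles that are expelled from agitated regions of a medium gather where it is quiet. This mechanism has been used to model the clustering of heavy particles in turbulence [1]. Krstulovic, Bitane and Bec [2] proposed the continuous model

$$\partial_t\rho=\Gamma\,\Delta(\sigma^2\rho),\qquad dX_t=\sqrt{2\Gamma}\,\sigma(X_t,t)\,d\mathbf W_t, \tag{1}$$

in which the zeros of a Gaussian field $\sigma$ act as moving traps. For smooth one-dimensional environments, simulations and phenomenological arguments led them to a probability density $P(\rho)\sim\rho^{-3/2}$ for $1\ll\rho\ll\Gamma$, followed by an exponential cutoff. They also reported that $D/\Gamma$, where $D$ is the effective diffusion constant, is non-monotonic and tends to one as $\Gamma\to\infty$. They left open whether a power law persists in higher dimensions.

Rigorous work on related models has mostly concerned homogenization. Deuschel, Guo and Ramírez [3] constructed the invariant density and proved an invariance principle for balanced walks in time-dependent environments. Biskup [4] studied the one-dimensional lattice version of (1) as the dual of a conductance model. Both works assume negative moments of the rates, which are infinite here, although Biskup and Pan [5] later allowed vanishing rates. Quantitative estimates of the invariant measure are known for static elliptic media [6]. Closer in geometry, Freidlin and Koralov [7] and Koralov and Liu [8] analysed small perturbations of diffusions with invariant hypersurfaces. To our knowledge, none of these works determines the distribution of the random density in (1).

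We determine this distribution at large $\Gamma$. The exponent $-3/2$ is confirmed and extended to every dimension. The range of the power law, the form of its cutoff and the behavior of $D$ all turn out to differ from the predictions of [2].

The proofs use three known ideas. The first is the $H^{-1}$ estimate of Pierre and Schmitt [9]. The second is the variational description of diffusivities familiar from reversible dynamics [10]. The third is the linear equation behind Bougerol's identity [11], which describes a particle near a zero. The central observation is that this local profile saturates the $H^{-1}$ estimate, which forces the density to converge strongly to it.

Section 2 defines the model. Section 3 deals with the diffusion constant and section 4 with the density. Section 5 gathers the conclusions and the remaining questions.

## 2. Description of the model

Space is the torus $(\mathbb R/2\pi\mathbb Z)^d$ with $d\ge1$. Spatial integrals and volumes $|\cdot|$ refer to Lebesgue measure normalized to one, and $\int\rho=1$. The environment is the stationary process

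$$\sigma(x,t)=\sum_{j=1}^n\xi_j(t)e_j(x),\qquad d\xi_j=-\xi_j\,\frac{dt}{\tau_j}+\sqrt{2q}\,d\beta_j. \tag{2}$$

The $\beta_j$ are independent Wiener processes. The $e_j$ come in pairs $c_k\cos k\cdot x$, $c_k\sin k\cdot x$, with $c_k>0$ and a common correlation time. Here $k$ runs over a finite nonempty set of nonzero wave vectors, no two of them opposite. We fix $q$ by requiring $\sum_je_j^2=1$.

This is the environment of [2] with finitely many modes and arbitrary amplitudes and correlation times. The two-mode model used there to derive the $-3/2$ law has $d=k=q=\tau_j=1$.

Let $Z=\{x:\sigma(x)=0\}$ and $g=|\nabla\sigma|$. Let $\mathcal R$ be the open set of $\xi$ for which $g>0$ on $Z$. We write $\oint$ for the integral over $Z$ with respect to surface measure divided by $(2\pi)^d$ (a sum over the zeros if $d=1$), and set

$$N=\oint1,\qquad J=\frac1{\pi N}. \tag{3}$$

The field has zero spatial mean and lies in a finite-dimensional space. The volumes of $\{\sigma>0\}$ and $\{\sigma<0\}$ are therefore bounded below, and so is $N$, by the isoperimetric inequality. Hence $J$ is bounded and smooth on $\mathcal R$. Moreover,

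$$\mathbb P(\mathcal R)=1,\qquad \mathbb P(\mathcal R\mid\sigma(x)=0)=1. \tag{4}$$

To see this, project the manifold $\{(x,\xi):\sigma(x)=0\}$ onto $\xi$. The critical points are those with $g=0$, so Sard's theorem gives the first identity. They form a null subset of the manifold, because $\nabla\sigma(x)$ is independent of $\sigma(x)$ and almost surely nonzero. Preimages of null sets are thus null, and translation invariance gives the second identity.

The small parameter is $\varepsilon=\sqrt{q/\Gamma}$. A *cutoff* is a function $\theta\in C_c^\infty(\mathcal R)$ with values in $[0,1]$. Near its support, $g$ is bounded below in a collar $\{|\sigma|\le\ell_0\}$, where we use the stretched variable

$$y=g\sigma/\varepsilon .$$

Compactly supported functions of $y$ are extended by zero outside the collar. For $h$ continuous with compact support and $a$ continuous, the coarea formula gives, uniformly on $\operatorname{supp}\theta$,

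$$\frac1\varepsilon\int g^2h(y)\,a\;\longrightarrow\;\int_{\mathbb R}h(y)\,dy\,\oint a . \tag{5}$$

Constants $c,C$ may depend on the parameters in (2) and on the cutoff in use. Except in section 4.4, they do not depend on $\varepsilon$.

From now on we use the time $s=\Gamma t$. With $\partial_j=\partial/\partial\xi_j$, the pair $(X,\xi)$ has generator

$$\mathcal G=\sigma^2\Delta+\varepsilon^2\mathcal L,\qquad \mathcal L=\sum_j\Big(\partial_j^2-\frac{\xi_j}{q\tau_j}\partial_j\Big), \tag{6}$$

and $\mathcal L$ is self-adjoint for the Gaussian law $\mu$ of $\xi$.

A *stationary state* is a solution of (1) that is a stationary functional of the past of the environment. One exists: by tightness, $(X,\xi)$ has a stationary version, and we take for $\rho_s$ the law of $X_s$ given the environment.

It is also unique. For two particles in the same environment, the fields $\partial_j$, $\sigma(x)\nabla_x$, $\sigma(x')\nabla_{x'}$ and their brackets span all directions. By Hörmander's theorem [12] and the support theorem [13], the invariant law of $(X,X',\xi)$ is unique and has a density. For two stationary states $\rho,\rho'$, the averages of $\rho\otimes\rho$, $\rho\otimes\rho'$ and $\rho'\otimes\rho'$ therefore coincide, so $\rho=\rho'$.

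We shall use interior parabolic regularity [14] in the following form. Let $w\ge0$ be a measure solving $\partial_sw=\Delta(aw)$ in an open cylinder, where $a\ge c$ and $a$ and its spatial derivatives are Hölder continuous. Then $w$ is a classical solution, and $|w|+|\nabla w|\le C\|w\|_{L^1}$ on any smaller cylinder. The constant depends only on the cylinders and the bounds on $a$.

In particular, $\rho$ is a classical solution off $Z$. It gives no mass to $Z$, because the law of $(X,\xi)$ has a density. Quantities without a time argument are taken at $s=0$.

## 3. Diffusive properties

In the stationary state, the displacement lifted to $\mathbb R^d$ satisfies $\mathbb E|X_t-X_0|^2=2dDt$, where

$$D=\Gamma V,\qquad V=\mathbb E\int\sigma^2\rho>0 .$$

### 3.1. Variational principle

Denote Fourier coefficients by $h_k$ and put $\|h\|_{-1}^2=\sum_{k\ne0}|h_k|^2/|k|^2$. A *trial density* is a real function $\nu(x,\xi)$, not necessarily positive, with $\int\nu=1$ and $\nu,\partial_j\nu\in L^2(dx\otimes\mu)$.

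**Theorem 1.** *For every $\Gamma>0$,*

$$\frac D\Gamma=\inf_\nu\mathbb E\,Q(\nu),\qquad Q(\nu)=\int\sigma^2\nu^2+\frac q\Gamma\sum_j\|\partial_j\nu\|_{-1}^2 , \tag{7}$$

*where the infimum is over trial densities. In particular, $D$ is concave in $\Gamma$ and $D/\Gamma$ is nonincreasing.*

*Proof.* Let $f\,dx\,d\mu$ be the law of $(X,\xi)$. Invariance gives $\varepsilon^2\mathcal Lf_k=|k|^2(\sigma^2f)_k$ weakly. Since $|f_k|\le1$ and $|(\sigma^2f)_k|\le C|\xi|^2$, each $f_k$ lies in the domain of $\mathcal L$.

Write $\nu^\delta=e^{\delta\Delta}\nu$. Multiply the equation by $|k|^{-2}\overline{\nu^\delta_k}$, integrate by parts in $\xi$ and sum over $k\neq0$. For the bilinear form associated with $Q$, this gives

$$\mathbb E\,Q(f,\nu^\delta)=V, \tag{8}$$

whether $\nu$ is a trial density or $\nu=f$. In the second case, positivity and Fatou's lemma give $\mathbb EQ(f)\le V$.

For a trial density, the Gaussian inequality $\mathbb E|\xi|^2|h|^2\le C\,\mathbb E(|h|^2+\sum_j|\partial_jh|^2)$ shows that $|\xi|\nu\in L^2$. Hence $\mathbb EQ(\nu^\delta)\to\mathbb EQ(\nu)$, and the Cauchy–Schwarz inequality in (8) yields $V\le\mathbb EQ(\nu)$.

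It remains to show that the trial densities $f^\delta$ satisfy $\mathbb EQ(f^\delta)\to\mathbb EQ(f)$. Only the first term of $Q$ needs an argument. Translation invariance gives $\mathbb Ef_k=0$ for $k\ne0$. The Gaussian Poincaré inequality and the inequality above then give $\mathbb E(1+|\xi|^2)\|f\|_{-1}^2<\infty$. Now

$$\big(\sigma f^\delta-(\sigma f)^\delta\big)_k=\sum_l\sigma_l\big(e^{-\delta|k-l|^2}-e^{-\delta|k|^2}\big)f_{k-l}.$$

The sum is finite, and each bracket is bounded by $C/(1+|k|)$ and tends to zero. By dominated convergence, $\sigma f^\delta\to\sigma f$ in $L^2(dx\otimes\mu)$. ∎

The random density obeys a stationary form of the estimate of [9]. Stationarity of $|\rho_k|^2$ gives $\operatorname{Re}\mathbb E[(\sigma^2\rho)_k\bar\rho_k]=0$ for $k\neq0$, so that $\mathbb E\int\sigma^2\rho\,\rho^\delta=V$. By Fatou's lemma,

$$\mathbb E\int\sigma^2\rho^2\le V. \tag{9}$$

### 3.2. Large ejection rates

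**Theorem 2.** *As $\Gamma\to\infty$,*

$$D\sim\sqrt{q\Gamma}\;\mathbb EJ . \tag{10}$$

In the two-mode model $N=1/\pi$, so $J=1$ and $D\sim\sqrt\Gamma$. The estimate $D\approx\Gamma$ in [2] uses $\rho\approx1/\sigma^2$. This function is not integrable, and we shall see that the correct profile is $\varepsilon J/\sigma^2$.

We prove the upper bound here by combining two trial densities. The lower bound is obtained in section 4.2.

*A trial density for regular zeros.* Fix a cutoff $\theta$ and $\omega\in C_c^\infty(\mathbb R)$ with unit integral. Set $n_1=\varepsilon^{-1}g^2\omega(y)$ and $\nu_1=n_1/\int n_1$. Differentiation gives

$$\partial_jn_1=\operatorname{div}\big(\varepsilon^{-1}\omega(y)\,e_j\nabla\sigma\big)+r_j ,$$

where both $r_j$ and $n_1$ are bounded by $C/\varepsilon$ and supported on a set of volume at most $C\varepsilon$. Since $L^\gamma\subset H^{-1}$ for some $\gamma<2$, their $H^{-1}$ norms are $o(\varepsilon^{-1/2})$. Also $\partial_j\int n_1=O(1)$ and $\int n_1\to N$. Using $\|\operatorname{div}F\|_{-1}\le\|F\|_{L^2}$, $\sum e_j^2=1$ and (5), we obtain, uniformly on $\operatorname{supp}\theta$,

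$$Q(\nu_1)\le\frac\varepsilon N\int_{\mathbb R}(1+y^2)\,\omega^2\,dy+o(\varepsilon). \tag{11}$$

The last integral can be brought arbitrarily close to $1/\pi$ by approximating the Cauchy density.

*A trial density for all environments.* Let $H$ be smooth, odd, nondecreasing and equal to $1$ on $[1,\infty)$. Let $\mathbf b=\nabla(-\Delta)^{-1}\sigma$, so that $\operatorname{div}\mathbf b=-\sigma$. With $H$ and $H'$ evaluated at $\sigma/\varepsilon$, put

$$n_2=\varepsilon^{-1}H'\,\mathbf b\cdot\nabla\sigma+\sqrt\varepsilon=\operatorname{div}(H\mathbf b)+\sigma H+\sqrt\varepsilon,\qquad \nu_2=n_2\Big/\!\int n_2 .$$

Write $m=|\{|\sigma|\le\varepsilon\}|$ and take $\varepsilon\le1/4$. The first expression gives $\int\sigma^2n_2^2\le C(|\xi|^4m+\varepsilon|\xi|^2)$. The second gives

$$\int n_2\ge c(|\xi|+\sqrt\varepsilon),\quad \Big|\partial_j\!\int n_2\Big|\le C,\quad \|n_2\|_{-1}\le C|\xi|,\quad \|\partial_jn_2\|_{-1}^2\le C\Big(1+\frac{|\xi|^2m}{\varepsilon^2}\Big).$$

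Hence, with a constant that involves no cutoff,

$$Q(\nu_2)\le C\big(\varepsilon+(1+|\xi|^2)m\big). \tag{12}$$

*Combination.* Take $\nu=\theta\nu_1+(1-\theta)\nu_2$. The term $(\partial_j\theta)(\nu_1-\nu_2)$ is $o(\varepsilon^{-1/2})$ in $H^{-1}$. By convexity,

$$V\le\mathbb E\,\theta Q(\nu_1)+\mathbb E(1-\theta)Q(\nu_2)+o(\varepsilon).$$

After division by $\varepsilon$, the upper limit of the second term is at most

$$C\,\mathbb E(1-\theta)+C\int\mathbb E\big[(1-\theta)(1+|\xi|^2)\,\big|\,\sigma(x)=0\big]dx .$$

By (4), this vanishes as $\theta\uparrow1$ on $\mathcal R$. Therefore

$$\limsup_{\varepsilon\to0}V/\varepsilon\le\mathbb EJ. \tag{13}$$

We shall also need a local version. Put

$$v=\sigma^2\rho/\varepsilon .$$

For $F=\sqrt{\ell^2+\sigma^2}$ with $\ell\le\ell_0$, the stationary mean of $\mathcal G(\theta F)$ vanishes. Since $|F'|\le1$, this gives $\mathbb E\,\theta\int F''\sigma^2g^2\rho\le C(V+\varepsilon^2)\le C\varepsilon$. On $\{|\sigma|\le\ell\}$ we have $F''\ge c/\ell$. Hence, for all $\ell>0$,

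$$\mathbb E\,\theta\int_{|\sigma|\le\ell}v\le C\ell,\qquad \mathbb E\,\theta\int_{|\sigma|>\ell}\rho\le\frac{C\varepsilon}\ell . \tag{14}$$

For $\ell>\ell_0$ the first bound comes directly from (13). The second follows by summing the first over dyadic scales.

## 4. Density fluctuations

**Theorem 3.** *The following limits hold as $\Gamma\to\infty$, in every dimension.*

*(a) For every continuous function $a$, $\int a\rho\to N^{-1}\oint a$ in probability.*

*(b) $\mathbb E\int|\varepsilon^{-1}\sigma^2\rho-J|\to0$.*

*(c) If $r=r(\varepsilon)$ satisfies $r/\varepsilon\to\infty$ and $r\varepsilon\to0$, then*

$$\sqrt{\frac r\varepsilon}\;\big|\{x:\rho(x)>r\}\big|\;\longrightarrow\;2\sqrt J\oint\frac1{|\nabla\sigma|}\qquad\text{in probability.} \tag{15}$$

In one dimension, (a) says that all zeros carry the same mass, whatever their slopes.

Statement (c) is the cumulative form of the law $P(\rho)\propto\Gamma^{-1/4}\rho^{-3/2}$, for the histogram of a single snapshot. Its range is optimal. Indeed $|\{\rho>r\}|\le\min(1,1/r)$, so the left side of (15) tends to zero if $r\ll\Gamma^{-1/2}$ or $r\gg\Gamma^{1/2}$.

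Statement (b) identifies the distribution averaged over space and environments: $\rho/\varepsilon$ converges in law to $J/\sigma(0)^2$. By (4) and dominated convergence, this limit exceeds a large value $z$ with probability

$$\mathbb P\big(J/\sigma(0)^2>z\big)\sim\sqrt{\frac{2}{\pi z\,\mathbb E\sigma(0)^2}}\;\mathbb E\big[\sqrt J\,\big|\,\sigma(0)=0\big].$$

In the two-mode model, $\sqrt\Gamma\rho$ converges to the Lévy distribution, whose density is

$$\frac1{\sqrt{2\pi}}\,z^{-3/2}e^{-1/(2z)},\qquad z>0. \tag{16}$$

The next three subsections prove Theorem 3 and complete the proof of Theorem 2.

### 4.1. Density profile near a zero

Near a regular zero, the stretched coordinate of a particle will be described by

$$dY=\sqrt2\,Y\,dW+\sqrt2\,dB. \tag{17}$$

The independent two-sided Wiener processes $W$ and $B$ represent the particle noise and the environment noise. Put $\mathcal E_{s',s}=\exp[\sqrt2(W_s-W_{s'})-(s-s')]$. Between times $s'$ and $s$, the difference of two solutions is multiplied by $\mathcal E_{s',s}$, which tends to zero as $s-s'\to\infty$. The unique stationary solution is therefore

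$$Y_s=\sqrt2\int_{-\infty}^s\mathcal E_{s',s}\,dB_{s'}.$$

The generator is $(1+y^2)\partial_y^2$, so $Y_s$ has the Cauchy density $\bar p(y)=1/[\pi(1+y^2)]$.

Let $p_s$ be the law of $Y_s$ given $B$, and write $p=p_0$. In this subsection, integrals are over $\mathbb R$. For functions of $(y,B)$ we use the scalar product $(\phi,\phi')=\mathbb E\int y^2\phi\phi'\,dy$, with norm $\|\cdot\|$.

**Lemma 1.** *The law $p$ has a density with $\mathbb E\int p^2<\infty$. It satisfies*

$$\lim_{R\to\infty}\frac1R\int_{-R}^R\mathbb E\Big|y^2p(y)-\frac1\pi\Big|\,dy=0, \tag{18}$$

*and $1/\pi\le\|p\|^2\le\infty$.*

*Proof. Square integrability.* Construct $Y'$ from the same $B$ and an independent $W'$. Given $W$ and $W'$, the difference $Y_0-Y'_0$ is centered Gaussian, with variance

$$\Sigma=2\int_{-\infty}^0(\mathcal E_{s,0}-\mathcal E'_{s,0})^2ds\ \ge\ 4\min_{-1\le s\le0}(\mathcal E_{s,0}\wedge\mathcal E'_{s,0})^2\int_{-1}^0(W_s-W'_s)^2ds .$$

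Both factors have finite negative moments of all orders. Plancherel's formula then gives $\mathbb E\int p^2=\mathbb E(2\pi\Sigma)^{-1/2}<\infty$.

*Self-averaging of the tail.* Let $\varphi$ be smooth and supported in $1\le|y|\le2$. Put $\varphi_R=R\varphi(\cdot/R)$ and $h_s(y)=\mathbb E[\varphi_R(Y_s)\mid Y_0=y]$. Apply Itô's formula to $h_{-s}(Y_s)$ on $[-S,0]$, condition on $B$ and let $S\to\infty$. This gives

$$\int\varphi_R\,(p-\bar p)=\sqrt2\int_{-\infty}^0\Big(\int h'_{-s}\,p_s\Big)dB_s ,$$

and hence, by Jensen's inequality,

$$\operatorname{Var}\int\varphi_R\,p\le2\int\bar p(y)\int_0^\infty h_s'(y)^2\,ds\,dy. \tag{19}$$

Differentiating the linear flow and using Girsanov's theorem, we find $h_s'(y)=\mathbb E\varphi_R'(\hat Y_s)$, where

$$\hat Y_s=e^{\sqrt2W_s+s}(y+I_s),\qquad I_s=\sqrt2\int_0^se^{-\sqrt2W_{s'}-s'}dB_{s'} .$$

Thus $|h'_s(y)|\le CP_R(s)$, with $P_R(s)=\mathbb P(R\le|\hat Y_s|\le2R)$.

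The generator of $\hat Y$ is $\partial_y(1+y^2)\partial_y$. It maps the function

$$G(y)=\int_{|y|}^\infty\frac{\min((z-R)_+,R)}{1+z^2}\,dz\in[0,1]$$

to $-\mathbf 1_{R\le|y|\le2R}$. Therefore $\int_0^\infty P_R(s)\,ds\le1$.

Furthermore, $\sup_sP_R(s)\to0$ as $R\to\infty$, for each fixed $y$. This is clear for $s$ in a bounded interval. For large $s$, note that $y+I_s$ converges to an almost surely nonzero limit, and that for every $M\ge1$,

$$P_R(s)\le\mathbb P\big(\big|\log|y+I_s|\big|>M\big)+CM/\sqrt s .$$

By dominated convergence, the right side of (19) tends to zero. Hence $R^2p(Rx)\to1/(\pi x^2)$ weakly on $1<|x|<2$, in probability.

To strengthen this convergence, observe that $w(x,s)=R^2p_s(Rx+\sqrt2B_s)$ solves

$$\partial_sw=\partial_x^2\big[(x+\sqrt2B_s/R)^2w\big].$$

On the set $\frac12<|x|<3$, $|s|<1$, its $L^1$ norm is bounded in probability, by the Cauchy tail of $Y_s$. The coefficient satisfies the hypotheses of interior regularity uniformly, with probability tending to one. The derivative of $R^2p(Rx)$ is thus bounded in probability on $1\le|x|\le2$, and the convergence is uniform there, in probability.

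The means converge as well, so Scheffé's lemma gives convergence in $L^1(\mathbb P\otimes dx)$. Summing over dyadic intervals proves (18).

*Lower bound on the norm.* We may assume $\|p\|<\infty$. Then $(1+|y|)p\in L^2(\mathbb P\otimes dy)$, so the function

$$\Lambda(z)=\mathbb E\int\big[y^2+(y-z)^2\big]p(y)\,p(y-z)\,dy$$

is finite and continuous. The noise $B$ cancels in $Y-Y'$. For $\chi\in C_c^\infty$, stationarity of $\chi(Y-Y')$ therefore gives

$$0=\mathbb E\big[(Y^2+Y'^2)\chi''(Y-Y')\big]=\int\Lambda\chi''.$$

So $\Lambda$ is affine and, being nonnegative, constant.

Average $\Lambda$ over $[R,2R]$. For any fixed $M$, its first term contributes at least

$$\mathbb E\Big[\int_{-M}^Mp\,dy\ \cdot\ \frac1R\int_{R+M}^{2R-M}y^2p\,dy\Big].$$

By (18), this tends to $1/\pi$ as $R\to\infty$ and then $M\to\infty$. The second term is treated in the same way, using the negative tail. Hence $2\|p\|^2=\Lambda(0)\ge2/\pi$. ∎

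### 4.2. Convergence to the profile

For $x$ in the collar, define the rescaled past of the environment by

$$B^x_s=\frac{g}{\sqrt2\,\varepsilon}\big[\sigma(x,s/g^2)-\sigma(x,0)\big],\qquad s\le0,\quad g=g(x,0).$$

By reversibility of (2), the law of $B^x$ given $\xi(0)$ tends to Wiener measure. The convergence is uniform for $\xi(0)\in\operatorname{supp}\theta$ and $x$ in the collar.

Call $\phi(y,B)$ *admissible* if, for some $M$, it is a bounded Lipschitz function of $(y,B|_{[-M,0]})$ that vanishes for $|y|\ge M$. Such functions are dense for the norm $\|\cdot\|$. We compare $\rho$ with

$$\Phi(x)=\frac\theta N\,\frac{g^2}\varepsilon\,\phi(y,B^x).$$

**Lemma 2.** *For admissible $\phi$, as $\varepsilon\to0$,*

$$\frac1\varepsilon\mathbb E\int\sigma^2\Phi^2\to\mathbb E\Big[\frac{\theta^2}N\Big]\|\phi\|^2,\qquad \frac1\varepsilon\mathbb E\int\sigma^2\rho\,\Phi\to\mathbb E\Big[\frac\theta N\Big](p,\phi). \tag{20}$$

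*Proof.* The first limit follows from (5) and the convergence of $B^x$. The second quantity is the expectation of $\theta N^{-1}y^2\phi(y,B^x)$ at $x=X_0$. It thus suffices to show that $(y(X_0),B^{X_0})$ converges in law to $(Y_0,B)$ and becomes independent of $\xi(0)$.

Put $\eta_s=\sigma(X_s,s)/\varepsilon$. By (14), at any fixed time the variables $\eta$, $g(X)$ and $1/g(X)$ are tight as $\varepsilon\to0$. With all Wiener processes rescaled to the time $s$, Itô's formula gives

$$d\eta=\sqrt2\,\eta\,\nabla\sigma\cdot d\mathbf W+\sqrt2\sum_je_j(X)\,d\beta_j+\varepsilon(\eta^2\Delta\sigma+\mathcal L\sigma)\,ds .$$

Fix $S$ and work on $[-S,0]$, stopping when $|\eta|+|\xi|$ reaches a fixed level. Until then, $X$ and $\xi$ move by $O(\varepsilon)$ in mean square. By Gronwall's lemma, $\eta$ is within $o(1)$ of the solution of the linear equation obtained by freezing $\nabla\sigma$ and $e_j$ at time $-S$ and dropping the drift. That solution is bounded in probability, so the stopping can be removed.

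Mark frozen quantities with a star. For $-g_*^2S\le s\le0$, set

$$W_s=\nabla\sigma_*\cdot(\mathbf W_{s/g_*^2}-\mathbf W_0),\qquad B_s=g_*\sum_je_{j*}\big[\beta_j(s/g_*^2)-\beta_j(0)\big],$$

and extend these processes to earlier times by independent increments. They are independent Wiener processes, and are independent of $(X,\xi)$ at time $-S$.

The frozen equation for $g_*\eta_{s/g_*^2}$ is exactly (17). Hence $g_*\eta_0-Y_0$ equals $o(1)$ plus a tight variable multiplied by $\mathcal E_{-g_*^2S,0}$. This tends to zero in probability as $\varepsilon\to0$ and then $S\to\infty$. In the same limit, $y(X_0)-g_*\eta_0$, $\xi(0)-\xi(-S)$ and $\sup_{[-M,0]}|B^{X_0}-B|$ tend to zero in probability. ∎

Expanding the square and using (9) and (20), we obtain

$$0\le\frac1\varepsilon\mathbb E\int\sigma^2(\rho-\Phi)^2\le\frac V\varepsilon-\mathbb E\,\frac{2\theta(p,\phi)-\theta^2\|\phi\|^2}N+o(1). \tag{21}$$

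Use (13) and let $\theta\uparrow1$. This gives $2(p,\phi)-\|\phi\|^2\le1/\pi$ for all admissible $\phi$, so that $\|p\|^2\le1/\pi$. With Lemma 1, we conclude that $\|p\|^2=1/\pi$.

Letting $\phi\to p$ and $\theta\uparrow1$ in (21) now gives $\liminf V/\varepsilon\ge\mathbb EJ$, which completes the proof of Theorem 2. Inequality (21) also yields

$$\limsup_{\varepsilon\to0}\frac1\varepsilon\mathbb E\int\sigma^2(\rho-\Phi)^2\le\delta^2:=\mathbb E\,\frac{\|p-\theta\phi\|^2}N , \tag{22}$$

where $\theta=\theta(\xi)$ is treated as a number inside the norm. The quantity $\delta$ can be made arbitrarily small.

To draw two consequences, fix a cutoff $\theta_0$ and choose $\theta=1$ on its support.

*Proof of Theorem 3(a).* Let $a\ge0$ and $A_R=\{1/R\le|y|\le R\}$. By (22) and the Cauchy–Schwarz inequality, $\limsup\mathbb E\,\theta_0\int_{A_R}|\rho-\Phi|\le C_R\delta$, with $C_R$ depending only on $R$ and $\theta_0$.

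The rescaled increments $(\xi(s)-\xi(0))/\varepsilon$ are tight as continuous processes. So $B^x-B^z\to0$ in probability on bounded time intervals, uniformly over $|x-z|\le C\varepsilon$. On $\operatorname{supp}\theta_0$, the coarea formula then gives

$$\int_{A_R}a\Phi=\frac1N\oint a(z)\int_{1/R\le|y|\le R}\phi(y,B^z)\,dy+o(1)$$

in mean. In the limit, the inner integral differs from $1$ in mean by at most $C_R\|p-\phi\|+C/R$.

Let $\delta\to0$, then $R\to\infty$, then $\theta_0\uparrow1$. We find that the negative part of $\int a\rho-N^{-1}\oint a$ tends to zero in probability. Applying this also to $\max a-a$ proves (a). ∎

*The edge of the layer.* In the same way, (22) gives

$$\limsup_{\varepsilon\to0}\frac1\varepsilon\mathbb E\,\theta_0\int_{|y|\le R}|v-J|\le C_R\delta+C\int_{-R}^R\mathbb E\Big|y^2\phi-\frac1\pi\Big|dy .$$

Let $\delta\to0$ and use (18). Since $|y|$ and $|\sigma|/\varepsilon$ are comparable in the collar, we obtain, for every cutoff $\theta$,

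$$\lim_{R\to\infty}\limsup_{\varepsilon\to0}\mathcal I(R\varepsilon)=0,\qquad\text{where}\quad \mathcal I(\ell)=\frac1\ell\,\mathbb E\,\theta\int_{|\sigma|\le\ell}|v-J| . \tag{23}$$

### 4.3. Intermediate densities

We now propagate (23) away from $Z$, by showing that $|v-J|$ is almost subharmonic on average. This is a variant of Kato's inequality. For $\kappa>0$, let

$$\Psi(z)=\sqrt{\kappa^2+z^2}-\kappa,\qquad U=\Psi(v-J),$$

so that $0\le|v-J|-U\le\kappa$.

Let $\psi(x,\xi)\ge0$ be smooth and supported in $\{\xi\in\operatorname{supp}\theta,\ |\sigma|\ge R\varepsilon/2\}$. Assume that

$$\psi\le C|\sigma|,\qquad|\partial_j\psi|\le C,\qquad|\partial_j^2\psi|\le C/|\sigma| .$$

Apply Itô's formula to the stationary process $\int\psi\sigma^{-2}U$. Its drift has two parts.

The first comes from $\partial_s\rho=\varepsilon\Delta v$. Since $\Psi$ is convex and $J$ does not depend on $x$, it is

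$$\int\psi\,\Psi'(v-J)\,\Delta v\le\int U\Delta\psi .$$

The second is $\varepsilon^2\int\mathcal L(\psi\sigma^{-2}U)$, with derivatives taken at fixed $\rho$. We have $\partial_jv=2ve_j/\sigma$, $\partial_j^2v=2ve_j^2/\sigma^2$, $|\Psi'|\le1$ and $(1+v)^2\Psi''(v-J)\le C_\kappa$. Consequently,

$$|\mathcal L(\psi\sigma^{-2}U)|\le C_\kappa(1+v)|\sigma|^{-3}.$$

Apply (14) with a larger cutoff and sum over dyadic scales above $R\varepsilon/2$. This bounds the mean of the second part by $C_\kappa R^{-2}$.

For fixed $\varepsilon$ the martingale part has bounded coefficients, because $\int\rho=1$. Stationarity thus gives

$$-\,\mathbb E\int U\Delta\psi\le C_\kappa R^{-2}. \tag{24}$$

Below, $\zeta$ is a smooth nondecreasing function equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$.

*Proof of Theorem 3(b).* Let $T$ solve $-\Delta T=1$ off $Z$, with $T=0$ on $Z$. For $\xi\in\mathcal R$, the nodal domains are smooth and depend smoothly on $\xi$. By elliptic regularity, $T\ge0$ is smooth in $(x,\xi)$ up to $Z$ from each side, and $T\le C|\sigma|$.

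The function $\psi=\theta\,T\,\zeta(|\sigma|/R\varepsilon)$ therefore meets the conditions above, and

$$-\Delta\psi\ge\theta\Big(\mathbf 1_{|\sigma|>R\varepsilon}-\frac C{R\varepsilon}\mathbf 1_{|\sigma|\le R\varepsilon}\Big).$$

By (24),

$$\mathbb E\,\theta\int|v-J|\le\kappa+C\,\mathcal I(R\varepsilon)+C_\kappa R^{-2}.$$

Let $\varepsilon\to0$, then $R\to\infty$, then $\kappa\to0$. By (23), the left side tends to zero. Theorem 2 states that $\mathbb E\int v\to\mathbb EJ$, so $\mathbb E(1-\theta)\int v\to\mathbb E(1-\theta)J$. Letting $\theta\uparrow1$ proves (b). ∎

*Proof of Theorem 3(c).* For $R\varepsilon\le\ell\le\ell_0$, take instead

$$\psi=\theta\int_0^{|\sigma|}\zeta(z/R\varepsilon)\,e^{-z/\ell}\,dz .$$

It meets the same conditions, uniformly in $\ell$, and

$$-\Delta\psi\ge\theta\Big(\frac c\ell\mathbf 1_{R\varepsilon<|\sigma|\le\ell}-\frac C{R\varepsilon}\mathbf 1_{|\sigma|\le R\varepsilon}-Ce^{-|\sigma|/\ell}\Big).$$

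By (14), $\mathbb E\,\theta\int Ue^{-|\sigma|/\ell}\le C\ell$. Inequality (24) then gives

$$\mathcal I(\ell)\le C\big(\kappa+\ell+\mathcal I(R\varepsilon)\big)+C_\kappa R^{-2}.$$

Together with (23), this shows that

$$\mathcal I(\ell)\to0\qquad\text{whenever }\ \varepsilon\ll\ell\ll1. \tag{25}$$

Now put $\ell=\sqrt{\varepsilon/r}$. The hypothesis of (c) is precisely $\varepsilon\ll\ell\ll1$. Off $Z$, the inequality $\rho>r$ is equivalent to $|\sigma|<\ell\sqrt v$.

Fix $M$ large and $\delta>0$ small. By (14) and Markov's inequality,

$$\mathbb E\,\theta\,\big|\{\rho>r,\ |\sigma|>M\ell\}\big|\le\frac{C\varepsilon}{rM\ell}=\frac{C\ell}M .$$

By (25) at the scale $M\ell$,

$$\mathbb E\,\theta\,\big|\{|v-J|>\delta,\ |\sigma|\le M\ell\}\big|=o(\ell).$$

Outside these two sets, $\{\rho>r\}$ lies between the sets $\{|\sigma|<\ell\sqrt{J\pm\delta}\}$. Their volumes are $2\ell\sqrt{J\pm\delta}\oint g^{-1}+o(\ell)$, uniformly on $\operatorname{supp}\theta$. Letting $\delta\to0$, $M\to\infty$ and $\theta\uparrow1$ proves (15). ∎

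### 4.4. Very large densities

In this subsection $\Gamma$ is fixed, and constants may depend on it. The argument for an exponential cutoff in [2] considers a zero that stays unusually still. Allowing the slope at that zero to be unusually large as well produces a heavier tail.

**Theorem 4.** *For every $\Gamma>0$ and all sufficiently large $r$,*

$$\mathbb E\int(\rho-r)_+\ge\exp\big[-Cr^{2/3}(\log r)^{1/3}\big]. \tag{26}$$

*Consequently, $\mathbb E\int\exp(\lambda\rho^\alpha)=\infty$ for all $\lambda>0$ and $\alpha>2/3$.*

*Proof.* Label the modes so that $e_1=c_k\sin\varphi$, with $\varphi=k\cdot x$. For small $a>0$, put

$$A=\big(a^{-2}\log(1/a)\big)^{1/6},\qquad S=C_1A^{-2}\log(1/a),\qquad b=c_0aA .$$

Both $S$ and $b$ tend to zero with $a$. Consider the event that, throughout $[-S,0]$, we have $A\le\xi_1\le3A$ and $|\xi_j|\le b$ for all $j\ge2$.

The condition on $\xi_1$ has probability at least $e^{-CA^2}$. Each other condition has probability at least $cb\,e^{-CS/b^2}$, by the Brownian small-ball estimate and the time change relating Wiener and Ornstein–Uhlenbeck processes. Since $S/b^2\le CA^2$, the event has probability at least $e^{-CA^2}$.

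Let $L=(\sin^2\varphi+a^2)^{1/4}$. Then

$$\frac{d^2L}{d\varphi^2}=L^{-3}\Big[\frac{\cos^2\varphi-\sin^2\varphi}2-\frac34\,\frac{\sin^2\varphi\cos^2\varphi}{\sin^2\varphi+a^2}\Big].$$

Where $|\sin\varphi|\ge3a$, this is at most $-L^{-3}/6$. There, on our event, $\sigma^2\ge cA^2L^4$ provided $c_0$ is small enough. Elsewhere, $\sigma^2\le CA^2a^2$, $|\Delta L|\le Ca^{-3/2}$ and $L\le C\sqrt a$. Hence

$$\frac d{ds}\int L\rho\le A^2\Big(-c\int L\rho+C\sqrt a\Big).$$

For $C_1$ large enough, it follows that $\int L\rho\le C\sqrt a$ at time $0$. By Markov's inequality, half of the mass then lies in the set $\{|\sin\varphi|\le Ca\}$, whose volume is at most $C_2a$.

Choosing $a=1/(4C_2r)$ gives $\int(\rho-r)_+\ge1/4$ on the event, which proves (26). A finite value of $\mathbb E\int\exp(\lambda\rho^\alpha)$ would bound the left side of (26) by $Ce^{-\lambda r^\alpha/2}$. This is impossible for $\alpha>2/3$. ∎

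## 5. Conclusions

At large ejection rates, the mass lies in a layer of width $\Gamma^{-1/2}$ around the zeros of the environment, and is shared in proportion to surface area. Inside the layer the profile remains random. Outside, it approaches $\sqrt{q/\Gamma}\,/(\pi N\sigma^2)$. This yields the $-3/2$ law in every dimension, with an explicit amplitude and on its optimal range, and answers the question about higher dimensions raised in [2].

Three predictions of [2] have to be revised for the continuous model:

- The power law ends at densities of order $\Gamma^{1/2}$ rather than $\Gamma$.
- The ratio $D/\Gamma$ is monotonic and tends to zero as $\Gamma^{-1/2}$.
- The far tail is not exponential.

We have not re-examined the simulations of [2]. A comparison with them would require resolving lengths of order $\Gamma^{-1/2}$ and times of order $\Gamma^{-1}$.

Several questions remain open. The law (15) is proved in probability, and for the distribution averaged over environments we have obtained the tail only after taking $\Gamma\to\infty$. We have no upper bound matching (26). Finally, the proofs use finitely many modes, so they do not cover the non-smooth environments of [2]. The variational principle (7), which holds for every truncation of such a field, offers a starting point for that problem.
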